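\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bR}{{\bf R}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bs}{{\bf s}}
\newcommand{\ue}{{\bf e}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cR}{{\cal R}}
\newcommand{\kB}{k_{\rm B}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Long Range of Non-Adiabatic Electron-Ion Forces in Liquid Metals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ions of a liquid metal or warm dense plasma are coupled by electronic friction.
First-principles calculations in small cells and second-order theory both suggest that this coupling matters only between near neighbors.
Here we determine its behavior at large separation $R$, to all orders in the electron-ion and electron-electron interactions, assuming only screening and normal electronic conduction.
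Between two ions with given surroundings the friction decays as $1/R$, with an amplitude fixed by the thermal conductivity and the temperature derivative of the Born-Oppenheimer forces.
Thermal averaging removes this term and leaves a dipolar $1/R^3$ tail, which we obtain in closed form for pure liquids and for alloys.
We also prove that, if electronic transport is at most diffusive, the mean-square friction force due to the ions beyond any fixed distance diverges in the Markov limit.
This last result applies to Kohn-Sham electrons as well.
\end{abstract}

\maketitle

In a metal, an ion can excite electrons however slowly it moves, and its motion is therefore always damped \cite{Dou2018}.
In liquid metals and warm dense plasmas, which have no lattice to define phonons, the damping is described by a friction tensor whose trace sets the rate at which the electron and ion temperatures equalize \cite{DM2018,DS2019}.
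Simoni and Daligault \cite{SD2020} calculated the whole tensor from first principles for hydrogen and aluminum, in cells of 64 or 128 atoms.
They found that it fluctuates strongly with the ionic configuration, that it couples an ion appreciably to its nearest neighbors only, and that its thermal average follows a second-order jellium model.
Second-order theories have since been developed for impurities in Fermi gases \cite{Sighinolfi,Akamatsu}, and friction memory kernels have been calculated for molecules at surfaces \cite{Lu2026}.
Large simulations can use momentum-conserving models of finite range \cite{Tamm2018}.
To our knowledge, however, the true range of the tensor in a disordered metal has not been determined.
Small cells cannot reveal it. Neither can second-order theory, in which an electron travels between two ions without being scattered by the others.

The tensor appears in the Langevin equations \cite{DM2018}
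\begin{equation}
M\ddot{\bR}_a={\bf F}^{\rm BO}_a-\sum_b\Gamma_{ab}\cdot\dot{\bR}_b+\bm\xi_a ,
\label{langevin}
\end{equation}
where $M$ is the ion mass, ${\bf F}^{\rm BO}_a$ the Born-Oppenheimer (BO) force at electron temperature $T>0$, and $\bm\xi_a$ a white noise.
The $3\times3$ blocks $\Gamma_{ab}=M\gamma_{ab}$ are the Markov limit $z\to0^+$ of \cite{DS2019}
\begin{equation}
\Gamma_{ax,by}(z)=\int_0^\infty\! dt\,e^{-zt}\big(\hat F_{ax}\big|\hat F_{by}(t)\big)_{\cR}.
\label{kubo}
\end{equation}
Here $(\cdot|\cdot)_\cR$ is the Kubo correlation of the fluctuating electron-ion forces in the frozen ionic configuration $\cR$.
The jellium model reads
\begin{equation}
\widetilde\Gamma_{ax,by}=-\!\int\!\frac{d\bk}{(2\pi)^3}|v_s(k)|^2\,\partial_\omega{\rm Im}\chi_0(k,0)\,k_xk_y e^{i\bk\cdot\bR_{ab}},
\label{jellium}
\end{equation}
with $\bR_{ab}=\bR_a-\bR_b$, $v_s$ the screened electron-ion potential and $\chi_0$ the ideal gas response function.
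It is the Hessian of a function that decays as $R^{-2}$ \cite{Sighinolfi,Akamatsu}, and so falls off as $R^{-4}$.

In this work, we obtain the large-distance behavior of Eq.~(\ref{kubo}) in the thermodynamic limit, without expanding in any interaction.
We assume that the electrons screen charges, and that they conduct normally, in the sense that the Green-Kubo integrals are regular once the conserved charge and energy have been projected out.
These are the usual hypotheses of transport theory \cite{Mori,Forster}, and we do not derive them from the Hamiltonian.
Their precise statement and all derivations are given in the Supplemental Material (SM).
Table~\ref{tab} compares the results with the model (\ref{jellium}).

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Model (\ref{jellium}) & All orders\\ \hline
Pair with given surroundings & $R^{-4}$ & $R^{-1}$\\
Thermally averaged pair & $R^{-4}$ & $R^{-3}$\\
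Long longitudinal wave & $\gamma_Z$ & $\gamma_0$\\
Long transverse wave & $\gamma_Z$ & $0$\\
Mean-square force of distant ions & finite & diverges
\end{tabular}
\end{ruledtabular}
\caption{Electronic friction in a pure liquid at $T>0$ in the Markov limit. The rates $\gamma_0$ and $\gamma_Z$ are defined in Eqs.~(\ref{pure}) and (\ref{ziman}).}
\label{tab}
\end{table}

A simple heuristic picture introduces the mechanism.
Let $S_e(\cR)$ be the entropy of the electrons. By a Maxwell relation,
\begin{equation}
\bs_a\equiv\nabla_aS_e=\partial{\bf F}^{\rm BO}_a/\partial T .
\end{equation}
This vector vanishes by symmetry in a perfect Bravais crystal, but not in a generic liquid configuration.
A moving ion $b$ thus draws heat from the electrons at the rate $T\bs_b\cdot\dot\bR_b$.
By Fourier's law, it shifts their temperature at a distance $R$ by $\delta T=-T\bs_b\cdot\dot\bR_b/4\pi\kappa R$, where $\kappa$ is the electronic thermal conductivity.
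An ion $a$ located there feels the extra force $\bs_a\delta T$, which suggests $\Gamma_{ab}\simeq T\,\bs_a\otimes\bs_b/4\pi\kappa R$.

We now state the exact result.
To resolve the surroundings of each ion, we attach to it a weight $\bw_a$, which may be any bounded vector function of the relative positions of the ions within a fixed distance of $a$.
Let $\av{\cdot}_\bR$ be the average over configurations with $\bR_{ab}=\bR$.
For any two weights $\bw$ and $\bw'$,
\begin{equation}
\av{\bw_a\!\cdot\Gamma_{ab}(z)\cdot\bw'_b}_\bR\simeq
\frac{T\av{\bw_a\!\cdot\bs_a}\av{\bw'_b\!\cdot\bs_b}}{4\pi\kappa R}\,e^{-R/\lambda},
\label{monopole}
\end{equation}
where $\lambda=\sqrt{\kappa/c_ez}$ and $c_e$ is the electronic heat capacity per unit volume.
The sign $\simeq$ denotes the leading term as $R\to\infty$ at fixed $R/\lambda$, after smoothing over $\bR$.
In the Markov limit $\lambda$ is infinite and the decay is a pure $1/R$.
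Although Eq.~(\ref{monopole}) concerns averages, it bounds the size of the instantaneous tensor from below:
\begin{equation}
\av{\|\Gamma_{ab}\|}_\bR\gtrsim\frac{T\av{|\bs_a|}^2}{4\pi\kappa R},
\label{norm}
\end{equation}
with $\|\Gamma_{ab}\|^2=\sum_{xy}\Gamma_{ax,by}^2$.
The amplitudes require only $\kappa$ and the BO forces at two nearby electron temperatures.

Each distant coupling is small, but their sum is not.
For Maxwellian velocities, the ions farther than $R_0$ from $a$ exert on it a friction force of mean square $(\kB T/M)\Sigma$, with $\Sigma$ defined below.
Suppose that the mean couplings within $R_0$ remain finite as $z\to0$, and that $\bs_a$ does not vanish identically.
We prove that, for small enough $z$,
\begin{equation}
\Sigma(z)\equiv\Big\langle\sum_{b:\,R_{ab}>R_0}\|\Gamma_{ab}(z)\|^2\Big\rangle\ \ge\ \frac{\Sigma_0}{\sqrt z},
\label{divergence}
\end{equation}
where $\Sigma_0>0$ does not depend on $R_0$.
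The proof is a finite-wavelength version of Mazur's argument \cite{Mazur,Doyon}.
It dispenses with normal conduction, and its only dynamical input is that energy spreads no faster than diffusively.
It also applies to the Kohn-Sham (KS) tensor used in Ref.~\cite{SD2020}.
There, the dynamical input is a bounded Kubo-Greenwood conductivity in one energy window whose density of states depends on the ionic positions.

Equation~(\ref{divergence}) does not predict an infinite physical force, since the ions rearrange in a finite time.
It shows that the separation of time scales behind Eq.~(\ref{langevin}) fails at large distance, because heat needs a time $c_eR^2/\kappa$ to go from $b$ to $a$.
Related couplings to a diffusing density cause thermoelastic damping in solids \cite{Zener}, long-time tails in random media \cite{Ernst} and drag on inclusions \cite{Demery}.

We turn next to the thermally averaged tensor.
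Isotropy gives $\av{\bs_a}=0$, so the $1/R$ term drops out and gradients must be kept.
An electric current ${\bf j}$ and a temperature disturbance exert on the frozen ions the forces
\begin{equation}
\delta{\bf F}_a=\bs_a\,\delta T+e\rho\,Z^*_a\cdot{\bf j}-Q^*_a\cdot\nabla T/T .
\label{force}
\end{equation}
Here $\rho$ is the resistivity, $Z^*_a$ the effective valence tensor of electromigration \cite{Sorbello}, and $Q^*_a$ its thermal counterpart.
For weights with $\av{\bw_a\!\cdot\bs_a}=\av{\bw'_b\!\cdot\bs_b}=0$, we find in the Markov limit
\begin{equation}
\av{\bw_a\!\cdot\Gamma_{ab}\cdot\bw'_b}_\bR\simeq
e^2\rho\,{\bf Z}_w\!\cdot\Phi\cdot{\bf Z}_{w'}+\frac{{\bf Q}_w\!\cdot\Phi\cdot{\bf Q}_{w'}}{T\kappa},
\label{dipole}
\end{equation}
where ${\bf Z}_w=\av{\bw_a\!\cdot Z^*_a}$, ${\bf Q}_w=\av{\bw_a\!\cdot Q^*_a}$ and $\Phi=(1-3\hat\bR\otimes\hat\bR)/4\pi R^3$.
In particular, ions of species $\alpha$ and $\beta$ in a liquid alloy obey
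\begin{equation}
\av{\Gamma_{ab}}_\bR\simeq\Big[e^2\rho\,Z^*_\alpha Z^*_\beta+\frac{Q^*_\alpha Q^*_\beta}{T\kappa}\Big]\Phi(\bR).
\label{alloy}
\end{equation}
The electric term is the dissipative counterpart of the dipolar force constants of polar crystals, whose extension to crystalline metals involves dynamical Born charges \cite{Dreyer,Marchese}.

In a pure liquid, momentum conservation fixes both coefficients: $Z^*=0$ and $Q^*=T\partial_Tp/n_i$.
Here $n_i=3/4\pi r_{\rm WS}^3$ is the ion density, and $\partial_Tp$ is the derivative of the pressure with respect to the electron temperature at fixed ionic positions.
The averaged frictions along and across $\bR$, calculated at short distance in Ref.~\cite{SD2020}, therefore have the tails
\begin{equation}
\gamma^\parallel\simeq-2\gamma^\perp\simeq-\frac{2\gamma_0}{3}\Big(\frac{r_{\rm WS}}{R}\Big)^3,\quad
\gamma_0=\frac{T(\partial_Tp)^2}{Mn_i\kappa}.
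\label{pure}
\end{equation}
By Eq.~(\ref{norm}), the instantaneous tensor exceeds its average by a factor that grows at least as $R^2$.
No model in which $\Gamma_{ab}$ depends on $\bR_{ab}$ alone can reproduce this.

Collective flows give a measure of the strength of these effects.
The friction rate of a plane-wave flow of wave vector $\bq$ and polarization $\ue$ tends to $\gamma_0(\ue\cdot\hat\bq)^2$ as $q\to0$.
This is compatible with the sum rule $\sum_{ab}\Gamma_{ab}=0$ of a periodic cell \cite{DS2019}, which refers to $q=0$ exactly.
The model (\ref{jellium}) gives instead, for every polarization,
\begin{equation}
\gamma_Z=n_e^2e^2\rho_Z/Mn_i ,
\label{ziman}
\end{equation}
where $n_e=Zn_i$ and $\rho_Z$ is Ziman's resistivity \cite{Ziman}.
This is an instance of the known difference between second-order and exact force correlations \cite{Huberman}.
For liquid aluminum at $2.35$~g\,cm$^{-3}$, taking $Z=3$ and $\rho_Z\approx25$~$\mu\Omega$\,cm gives $\gamma_Z\approx0.07$~ps$^{-1}$, a third of the model's self friction of $0.21$~ps$^{-1}$ \cite{SD2020}.
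A simulation based on Eq.~(\ref{jellium}) would damp even a uniform flow at that rate.

The rate $\gamma_0$ is known in limiting cases as the damping of sound by heat conduction, which provides a check.
For nearly free degenerate electrons that obey the Wiedemann-Franz law, Eq.~(\ref{pure}) gives $\gamma_0=(\pi^2/3)(T/T_F)^2\gamma_Z$, with $T_F$ the Fermi temperature.
This equals the frequency-independent limit of Eq.~(16) of Shtyk and Feigel'man \cite{Shtyk}.
For a weakly coupled hydrogen plasma, Braginskii's coefficients \cite{Braginskii} give $\gamma_0=0.32\,\gamma_d$, where $\gamma_d$ is the mean self friction.
The thermal tail is thus very weak in cold liquid metals and gains weight as degeneracy is lifted.
The electric term carries no factor $(T/T_F)^2$. It is the leading averaged tail in a degenerate alloy whenever $Z^*_\alpha Z^*_\beta$ is of order unity.

In summary, electronic friction in non-crystalline metals is long ranged.
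It decays as $1/R$ between ions with given surroundings and as $1/R^3$ on average, with amplitudes expressed through static and dc properties.
These laws hold beyond all electronic relaxation lengths, including the inelastic one.
They do not contradict the short-distance data of Ref.~\cite{SD2020}, and we have not calculated the crossover between the two regimes.
The amplitudes refer to interacting electrons; for KS electrons we establish only the bound (\ref{divergence}).
The derivation splits the tensor into a part that is regular at long wavelength and a part carried by the conduction of heat and charge.
This suggests that large simulations should combine a short-ranged friction with explicit temperature and current fields, coupled to the ions through Eq.~(\ref{force}).

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
{\large\bf Supplemental Material for ``Long Range of Non-Adiabatic\\ Electron-Ion Forces in Liquid Metals''}
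\end{center}

\section{Notation and hypotheses}

The system is neutral, and its ionic ensemble is homogeneous and isotropic.
The electrons have mass $m$ and Hamiltonian $H(\cR)$. They interact through Coulomb forces with each other and through local central potentials with the ions.
There is no magnetic field or magnetic order, so the spin density decouples.
The volume $V$ is sent to infinity before any other limit.

With $\delta Y=Y-\av Y_\cR$, we define
\begin{equation}
(Y|Y')_\cR=\int_0^{1/\kB T}\!d\tau\,\av{\delta Y^\dagger e^{-\tau H}\delta Y'e^{\tau H}}_\cR ,\qquad
(Y|Y')=V^{-1}\big\langle(Y|Y')_\cR\big\rangle ,
\end{equation}
where the outer average is over configurations.
The second form is a scalar product on Fourier components $Y_\bq=\int d{\bf r}\,e^{-i\bq\cdot{\bf r}}Y({\bf r})$, which may depend on $\cR$.
The generator $\cD Y=\dot Y=i[H,Y]/\hbar$ is anti-Hermitian, and we set $G=(z-\cD)^{-1}$ for real $z>0$.
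If $\Theta$ is time reversal, the linear map $\theta Y=\Theta Y^\dagger\Theta^{-1}$ is unitary, leaves $\bq$ unchanged and anticommutes with $\cD$.
Forces, densities and stresses are even under $\theta$, and currents are odd.

For a weight $\bw$, let $X_w=\sum_a\bw_a\cdot\hat{\bf F}_a\,e^{-i\bq\cdot\bR_a}$ and $s_w=\av{\bw_a\cdot\bs_a}$.
Equation~(\ref{kubo}) gives
\begin{equation}
C_{ww'}(\bq,z)\equiv(X_w|G|X_{w'})=\frac1V\Big\langle\sum_{ab}\bw_a\cdot\Gamma_{ab}(z)\cdot\bw'_b\,e^{i\bq\cdot\bR_{ab}}\Big\rangle
=\int d\bR\,e^{i\bq\cdot\bR}c_{ww'}(\bR,z).
\label{C}
\end{equation}
For $\bR\ne0$, $c_{ww'}=n_i^2g(R)\av{\bw_a\cdot\Gamma_{ab}\cdot\bw'_b}_\bR$, where $g$ is the pair distribution function.

The conserved densities are those of electron number, $n_\bq$, and energy, $\cE_\bq$.
We use the basis $A^1=n_\bq$, $A^2=(\cE_\bq-\epsilon_0n_\bq)/T$, with a constant $\epsilon_0$ chosen below, and write $\dot A^\mu=-i\bq\cdot{\bf J}^\mu$.
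Let $P$ be the orthogonal projector on their span, $Q=1-P$ and $G_Q=Q(z-Q\cD Q)^{-1}Q$.
Finally, $\Pi_{ij}$ is the stress, including the electronic kinetic part and all interactions.
The hypotheses are the following.

{\it (S) Screening.} We have $g(R)\le g_m$ and $g\to1$ at infinity.
As $q\to0$, the equal-time products of these observables are bounded and $(n_\bq|n_\bq)=O(q^2)$.
Their overlaps with $A^\mu$ tend to the values at $q=0$, and $(X_w|A^\mu)$ is differentiable there.

{\it (N) Normal conduction.} For $Y,Y'$ among ${\bf J}^\mu$, $\Pi_{ij}$ and $X_w$, the projected integrals $(Y|G_Q|Y')$ have finite limits as $z\to0$ at fixed small $\bq$, and as $(\bq,z)\to(0,0)$.
The resulting electrical and thermal conductivities are positive.
Outside any neighborhood of $\bq=0$, $C_{ww'}$ is bounded and converges as $z\to0$.

Hypothesis (S) fixes the static overlaps.
By the Cauchy-Schwarz inequality, every overlap with $A^1$ is $O(q)$.
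Moreover, $(Y|H)_\cR=T\partial_T\av{Y^\dagger}_\cR$.
With $\chi^{\mu\nu}=(A^\mu|A^\nu)$, we thus have for $q\to0$
\begin{equation}
\chi\to{\rm diag}(0,c_e/T),\qquad (X_w|A^\mu)\to(0,\,n_is_w),\qquad(\Pi_{ij}|A^\mu)\to(0,\,\delta_{ij}\partial_Tp).
\label{static}
\end{equation}

\section{The exact decomposition of the friction tensor}

We apply Mori's projection \cite{Mori} to the configuration-dependent observables $X_w$.
Since $A^\mu$ is even and $\dot A^\nu$ is odd, $P\cD P=0$.
Block inversion of $z-\cD$ then gives
\begin{equation}
G=G_Q+(P+G_Q\cD P)\,\big[zP-P\cD G_Q\cD P\big]^{-1}(P+P\cD G_Q).
\end{equation}
Between $A^\mu$ and $A^\nu$, the operator in square brackets has the matrix $z\chi+q^2L$, where
$L^{\mu\nu}(\bq,z)=(\hat\bq\cdot{\bf J}^\mu|G_Q|\hat\bq\cdot{\bf J}^\nu)$.
For an even observable $Y$, the left factor produces the row vector
\begin{equation}
b_Y^\mu=(Y|A^\mu)+(Y|G_Q|\dot A^\mu)=(Y|A^\mu)-iq_j(Y|G_Q|J^\mu_j).
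\label{b}
\end{equation}
The right factor produces $(A^\mu|Y)-(\dot A^\mu|G_Q|Y)$.
Because $\theta G_Q\theta=G_Q^\dagger$, and $Y$ and $\dot A^\mu$ have opposite parities, $(\dot A^\mu|G_Q|Y)=-(Y|G_Q|\dot A^\mu)^*$.
The right factor is therefore $b_Y^\dagger$, and for even $Y,Y'$
\begin{equation}
(Y|G|Y')=(Y|G_Q|Y')+b_Y\,(z\chi+q^2L)^{-1}\,b_{Y'}^\dagger .
\label{master}
\end{equation}
This identity uses neither (S) nor (N).
The same symmetry makes $(\cdot|G_Q|\cdot)$ Hermitian on observables of equal parity.
It is also non-negative on them, since $G_Q+G_Q^\dagger=2zG_Q^\dagger G_Q$.

To identify $L$ and $b$, we prepare the electrons in equilibrium with $H-(y_\nu A^\nu+{\rm h.c.})$, for small $y$, and let them relax under $H$.
For even $Y$, the Laplace transform of the averaged response of $Y^\dagger/V$ is $(Y|G|A^\nu)y_\nu$.
The row vectors $b_{A^\mu}$ form the matrix $\chi$, so Eq.~(\ref{master}) gives
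\begin{equation}
V^{-1}\delta\av{Y^\dagger}(z)=b_Y\,y(z),\qquad y(z)=(z\chi+q^2L)^{-1}\chi\,y .
\label{response}
\end{equation}
Taking $Y=A^\mu$ shows that the densities are $\chi y(z)$.
Hence $y(z)e^{-i\bq\cdot{\bf r}}$ are the local thermodynamic fields, with $y_2=\delta T$.
The second relation is the conservation law with currents $-L\nabla y$, so the limit of $L$ is the Onsager matrix.
We choose $\epsilon_0$ to make it diagonal:
\begin{equation}
L\to{\rm diag}\big(1/e^2\rho,\ \kappa/T\big)\qquad\text{as }(\bq,z)\to(0,0).
\label{L}
\end{equation}
Then $\kappa$ is the thermal conductivity at zero electric current, and $\nabla y_1=e\rho\,{\bf j}$.
By (S), (N) and Eq.~(\ref{static}), Eq.~(\ref{b}) has the expansion
\begin{equation}
b_{X_w}=n_i\big(-i\bq\cdot{\bf Z}_w,\ \ s_w+i\bq\cdot{\bf Q}_w/T\big)+o(q)
\label{bexp}
\end{equation}
as $(\bq,z)\to(0,0)$.
The vectors ${\bf Z}_w$ and ${\bf Q}_w$ are real, because $b_{X_w}(-\bq)=b_{X_w}(\bq)^*$.
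Inserting Eq.~(\ref{bexp}) in Eq.~(\ref{response}), with $\nabla\to-i\bq$, gives Eq.~(\ref{force}) averaged with the weight $\bw_a$.
This is the precise definition of the coefficients in that equation.

\section{Details on the large-distance laws}

A decay law $R^{-n}$ in the main paper means that $\Lambda^nc_{ww'}(\Lambda{\bf x},\zeta/\Lambda^2)$ converges as $\Lambda\to\infty$, once integrated against any smooth function $\varphi({\bf x})$ whose support is compact and excludes the origin.
The case $\zeta=0$ is the Markov limit, taken first.
From Eq.~(\ref{C}),
\begin{equation}
\int d{\bf x}\,\varphi({\bf x})\,\Lambda^nc_{ww'}(\Lambda{\bf x},\zeta/\Lambda^2)
=\Lambda^{n-3}\int\frac{d\bk}{(2\pi)^3}\,\hat\varphi(\bk)\,C_{ww'}(\bk/\Lambda,\zeta/\Lambda^2),
\label{test}
\end{equation}
where the Fourier transform $\hat\varphi$ decays faster than any power.

{\it The $1/R$ law.}
Since $(z\chi+q^2L)^{-1}\le(q^2L)^{-1}$, Eq.~(\ref{master}) and (N) give $|C_{ww'}|\le{\rm const}\,(1+q^{-2})$, uniformly for small $z$.
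Equations~(\ref{static}), (\ref{L}) and (\ref{bexp}) give, at each $\bk\neq0$,
\begin{equation}
\Lambda^{-2}C_{ww'}(\bk/\Lambda,\zeta/\Lambda^2)\to\frac{n_i^2Ts_ws_{w'}}{c_e\zeta+\kappa k^2}.
\end{equation}
As $k^{-2}$ is locally integrable, dominated convergence applies to Eq.~(\ref{test}) with $n=1$.
The inverse transform of the limit is $n_i^2Ts_ws_{w'}e^{-x\sqrt{c_e\zeta/\kappa}}/4\pi\kappa x$, which is Eq.~(\ref{monopole}).

For Eq.~(\ref{norm}), we take $\varphi\ge0$ and $\bw'=\bw$, with $\bw_a$ the unit vector along the mean of $\bs_a$ conditioned on the ions within a distance $d$ of $a$.
Then $\bw_a\cdot\Gamma_{ab}\cdot\bw_b\le\|\Gamma_{ab}\|$, and $s_w\to\av{|\bs_a|}$ as $d\to\infty$.

{\it The dipolar law.}
If $s_w=s_{w'}=0$, then $b_{X_w}$ and $b_{X_{w'}}$ are $O(q)$, so $C_{ww'}$ is bounded. In the Markov limit,
\begin{equation}
C_{ww'}(\bq,0)=C_{\rm reg}+n_i^2\Big[e^2\rho\,(\hat\bq\cdot{\bf Z}_w)(\hat\bq\cdot{\bf Z}_{w'})+\frac{(\hat\bq\cdot{\bf Q}_w)(\hat\bq\cdot{\bf Q}_{w'})}{T\kappa}\Big]+o(1),
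\label{Cdip}
\end{equation}
where the constant $C_{\rm reg}$ is the limit of $(X_w|G_Q|X_{w'})$.
Dominated convergence now applies with $n=3$.
The constant does not contribute, because $\varphi(0)=0$.
Away from the origin, the inverse transform of $\hat q_i\hat q_j$ is $-\partial_i\partial_j(4\pi R)^{-1}=\Phi_{ij}$.
This proves Eq.~(\ref{dipole}).

In an alloy, we take $\bw_a$ equal to a fixed unit vector $\ue$ on species $\alpha$, of density $n_\alpha$, and zero on the others.
Isotropy gives $s_w=0$, ${\bf Z}_w=(n_\alpha/n_i)Z^*_\alpha\ue$ and ${\bf Q}_w=(n_\alpha/n_i)Q^*_\alpha\ue$.
We choose $\bw'$ likewise for $\beta$. Dividing by the probability $n_\alpha n_\beta/n_i^2$ of such a pair gives Eq.~(\ref{alloy}).

\section{Momentum conservation and the sum rule}

Let $\bw_a=\ue$ for every ion, and let $X$ be the corresponding force.
The force density on the ions plus the rate of change of the electron momentum density is minus the divergence of the stress. Thus
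\begin{equation}
X=-m\dot J+X_\Pi,\qquad J=\ue\cdot{\bf J}^1,\qquad X_\Pi=-ie_iq_j\Pi_{ij}.
\end{equation}
The term $\dot J$ drops out in the Markov limit.
Indeed $J$ is odd, so $QJ=J$, and $Q\cD G_Q=zG_Q-Q$. Hence, for any $Y$,
\begin{equation}
(\dot J|G_Q|Y)=-(J|\cD G_Q|Y)=(J|Y)-z(J|G_Q|Y).
\end{equation}
For $Y=X$ or $X_\Pi$, the first term vanishes by parity and the second tends to zero by (N).
For $Y=\dot A^\mu$, the first term cancels $(\dot J|A^\mu)=-(J|\dot A^\mu)$ in Eq.~(\ref{b}), which leaves $b^\mu_{\dot J}=-z(J|G_Q|\dot A^\mu)\to0$.
At $z=0$ we may therefore replace $X$ by $X_\Pi$, and Eq.~(\ref{static}) gives
\begin{equation}
(X|G_Q|X)=O(q^2),\qquad b_X=\big(0,\ i\,\ue\cdot\bq\,\partial_Tp\big)+o(q).
\end{equation}
Comparison with Eq.~(\ref{bexp}) yields $\sum_\alpha n_\alpha Z^*_\alpha=0$ and $\sum_\alpha n_\alpha Q^*_\alpha=T\partial_Tp$.
For one species, Eq.~(\ref{alloy}) becomes $\av{\gamma_{ab}}_\bR\simeq\gamma_0\Phi/n_i$, which is Eq.~(\ref{pure}).
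Since $C_{\rm reg}=0$ here, Eq.~(\ref{Cdip}) also shows that the friction rate of the flow, $(X|G|X)/Mn_i$, tends to $\gamma_0(\ue\cdot\hat\bq)^2$.

For the jellium model, $\partial_\omega{\rm Im}\chi_0(k,0)=-m^2f_{k/2}/2\pi\hbar^3k$, with $f_{k/2}$ the Fermi function at wave number $k/2$.
Summing Eq.~(\ref{jellium}) over pairs introduces the ionic structure factor $S(k)$.
The forward-scattering term is $O(q)$, so the same rate tends to
\begin{equation}
\frac{m^2}{12\pi^3\hbar^3M}\int_0^\infty dk\,k^3f_{k/2}|v_s(k)|^2S(k)=\frac{n_e^2e^2\rho_Z}{Mn_i},
\end{equation}
where the equality is Ziman's formula at finite temperature. This is Eq.~(\ref{ziman}).

The two estimates of $\gamma_0$ in the main paper use standard values.
In the degenerate case, $\partial_Tp=(\pi^2/3)n_e\kB T/T_F$ and $\kappa=\pi^2\kB^2T/3e^2\rho_Z$.
In the hydrogen plasma, $\partial_Tp=n_e\kB$, $\kappa=3.16\,n_e\kB^2T\tau_e/m$ and $\gamma_d=m/M\tau_e$, where $\tau_e$ is the electron collision time \cite{Braginskii}.

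\section{The lower bound on the force of distant ions}

Hypothesis (N) is not used from here on.
Let $X=X_w$ with $|\bw_a|\le1$.
Suppose that a density $A=A_\bq$ satisfies, for all small $q$ and all $t\ge0$,
\begin{gather}
|(X|A)|\ge m_0>0,\qquad (X|X)\le\chi_X,\qquad(A|A)\le\chi_A,\label{H1}\\
\big(A(t)-A\big|A(t)-A\big)\le Kq^2(t+t_0).\label{H2}
\end{gather}
For $A=\cE_\bq$, Eq.~(\ref{H1}) follows from (S) for any weight with $s_w\ne0$, because $(X|A)\to n_iTs_w$.
Equation~(\ref{H2}) is what we mean by spreading no faster than diffusively.
Fourier's law, for example, would give $2Tc_e(1-e^{-\kappa q^2t/c_e})\le2T\kappa q^2t$ for its left side.

The operator $B=z^2(z^2-\cD^2)^{-1}$ satisfies $0\le B\le1$.
Since $X$ is even, $(X|B|X)=zC_{ww}$.
For $z\le1/t_0$, Eq.~(\ref{H2}) gives
\begin{equation}
(A|1-B|A)=\frac z2\int_0^\infty dt\,e^{-zt}\big(A(t)-A\big|A(t)-A\big)\le\frac{Kq^2}{z}.
\end{equation}
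We write $(X|A)=(X|B|A)+(X|1-B|A)$ and apply the Cauchy-Schwarz inequality to each term:
\begin{equation}
m_0\le\sqrt{zC_{ww}\chi_A}+q\sqrt{K\chi_X/z}.
\end{equation}
Consequently, for small $z$,
\begin{equation}
C_{ww}(\bq,z)\ge C_0\equiv\frac{m_0^2}{4\chi_Az}\qquad\text{for}\quad q\le q_0\equiv\frac{m_0}{2}\sqrt{\frac{z}{K\chi_X}} .
\end{equation}

We now split Eq.~(\ref{C}) as $C_{ww}=C_<+C_>$, according to whether $R_{ab}\le R_0$ or $R_{ab}>R_0$.
The first part, which includes $b=a$, obeys $|C_<|\le n_i\av{\sum_{b:R_{ab}\le R_0}\|\Gamma_{ab}(z)\|}$.
This mean is the quantity assumed to stay bounded in the main paper.
Thus $C_>\ge C_0/2$ for $q\le q_0$ when $z$ is small enough.
The inverse transform $c_>$ of $C_>$ satisfies $|c_>|^2\le n_i^4g_m\,g(R)\av{\|\Gamma_{ab}\|^2}_\bR$, while $\Sigma=n_i\int_{R>R_0}d\bR\,g(R)\av{\|\Gamma_{ab}\|^2}_\bR$.
If $\Sigma$ is infinite there is nothing to prove. Otherwise, Plancherel's theorem gives
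\begin{equation}
n_i^3g_m\Sigma\ \ge\int d\bR\,|c_>|^2=\int\frac{d\bq}{(2\pi)^3}|C_>|^2\ \ge\ \frac{q_0^3}{6\pi^2}\,\frac{C_0^2}{4}.
\end{equation}
This is Eq.~(\ref{divergence}), with
\begin{equation}
\Sigma_0=\frac{m_0^7}{3072\,\pi^2n_i^3g_m\chi_A^2(K\chi_X)^{3/2}} .
\end{equation}

\section{Kohn-Sham electrons}

Independent electrons conserve the population of every energy shell, so (N) is not appropriate for them.
The preceding proof nevertheless applies, and Eq.~(\ref{H2}) can be derived from a bound on the conductivity.

Let $h$ be the KS Hamiltonian, with levels $\epsilon_n$ and occupations $p_n=p(\epsilon_n)$, including spin.
The KS tensor \cite{SD2020} is Eq.~(\ref{kubo}) with the screened one-body forces ${\bf f}_a=-\nabla_ah$ and the product
\begin{equation}
(Y|Y')_\cR=-\sum_{nm}\frac{p_n-p_m}{\epsilon_n-\epsilon_m}\,Y_{nm}^*Y'_{nm}.
\end{equation}
Since $0\le-p'\le1/2\kB T$, we have $(Y|Y)\le\|Y\|_2^2/2\kB T$, where $\|Y\|_2^2=V^{-1}\av{{\rm Tr}\,Y^\dagger Y}$.

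Let $x$ and $v$ be the position and velocity along $\bq$, and define
\begin{equation}
\nu(\epsilon,\epsilon')=V^{-1}\Big\langle\sum_{nm}|v_{nm}|^2\delta(\epsilon-\epsilon_n)\delta(\epsilon'-\epsilon_m)\Big\rangle .
\end{equation}
The Kubo-Greenwood conductivity at energy $\epsilon$ is $2\pi e^2\hbar\,\nu(\epsilon,\epsilon)$.
We assume $\nu\le\nu_m$ on $I\times I$, for some bounded open interval $I$ of continuous spectrum.
We choose a smooth real function $u$ with compact support in $I$ and $|u|\le1$, and set
\begin{equation}
A_\bq=u(h)\,E_\bq\,u(h),\qquad E_\bq=e^{-iqx}.
\end{equation}

{\it Static conditions.}
As in (S), we assume that $(X|X)$ is bounded and that $(X|A_\bq)$ is continuous at $q=0$.
The product $(A|A)\le\|u(h)\|_2^2/2\kB T$ is bounded.
If ${\cal N}(\epsilon)$ is the number of levels below $\epsilon$, then ${\rm Tr}[{\bf f}_a\delta(\epsilon-h)]=\nabla_a{\cal N}(\epsilon)$, and
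\begin{equation}
(X|A_0)=-n_i\int d\epsilon\,p'(\epsilon)\,u(\epsilon)^2\,\av{\bw_a\cdot\nabla_a{\cal N}(\epsilon)} .
\end{equation}
This is nonzero for some $u$ and $\bw$, unless ${\cal N}$ is independent of the ionic positions throughout $I$.
Equation~(\ref{H1}) follows.
Omitting the terms $n=m$ from the tensor, as in Ref.~\cite{SD2020}, affects only the localized states of the infinite system.
These are annihilated by $u(h)$, so $(X|A)$ is unchanged and $(X|X)$ does not increase.

{\it Diffusive bound.}
With $U=e^{-iht/\hbar}$ and $u=u(h)$,
\begin{equation}
A(t)-A=U^\dagger u\,[E_\bq,U]\,u=U^\dagger u\,\big([E_\bq,Uu]-U[E_\bq,u]\big).
\end{equation}
For an operator with kernel $Y({\bf r},{\bf r}')$, the inequality $|e^{-iqx}-e^{-iqx'}|\le q|x-x'|$ gives $\|[E_\bq,Y]\|_2\le q\|[x,Y]\|_2$.
With $k_t(\epsilon)=e^{-i\epsilon t/\hbar}u(\epsilon)$, it follows that
\begin{gather}
\big(A(t)-A\big|A(t)-A\big)\le\frac{q^2}{\kB T}\,\big[W(t)+W(0)\big],\label{AW}\\
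W(t)=\|[x,k_t(h)]\|_2^2=\hbar^2\!\iint d\epsilon\,d\epsilon'\,\nu(\epsilon,\epsilon')\left|\frac{k_t(\epsilon)-k_t(\epsilon')}{\epsilon-\epsilon'}\right|^2 .
\end{gather}
Outside $I\times I$, the integrand vanishes unless one energy lies in the support of $u$.
Then $|\epsilon-\epsilon'|$ is at least the distance $\Delta>0$ from that support to the ends of $I$.
This region contributes at most $2\hbar^2\Delta^{-2}V^{-1}\av{{\rm Tr}\,1_I(h)v^2}$, which is finite and independent of $t$.
Inside $I\times I$, we use
\begin{equation}
|k_t(\epsilon)-k_t(\epsilon')|^2\le2|u(\epsilon)-u(\epsilon')|^2+8\sin^2\frac{(\epsilon-\epsilon')t}{2\hbar},\qquad
\int_{-\infty}^\infty\frac{d\eta}{\eta^2}\sin^2\frac{\eta t}{2\hbar}=\frac{\pi t}{2\hbar}.
\end{equation}
The first term contributes at most $2\hbar^2\nu_m|I|^2\max|u'|^2$, and the second at most $4\pi\hbar\nu_m|I|\,t$.
Hence $W(t)\le{\rm const}+4\pi\hbar\nu_m|I|\,t$, and Eq.~(\ref{AW}) is Eq.~(\ref{H2}) with $K=4\pi\hbar\nu_m|I|/\kB T$.
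This establishes Eq.~(\ref{divergence}) for the KS friction tensor.

\end{document}
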